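\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dloc}{\mathcal{D}^{\mathrm{loc}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sp}{\mathrm{Sp}^{\mathbb{Q}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Uni}{\mathrm{Uni}}
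\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Strict algebraic models for rational parametrised spectra\\ over arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braunack-Mayer described rational spectra parametrised by a simply-connected space as representations of Quillen's dg Lie algebra and as comodules over Quillen's coalgebra. We treat spaces with arbitrary fundamental group. For every space $X$ we construct a Harish-Chandra pair, made of complete dg Lie algebras and a free groupoid, whose derived category of representations is equivalent to the $\infty$-category of all rational $X$-parametrised spectra. The equivalence is natural and takes the fibrewise smash product to the ordinary tensor product of chain complexes. No nilpotence, finiteness or boundedness is assumed.

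We also show that the more obvious generalisation, in which $\pi_1X$ acts on a Quillen model of the universal cover, is false. It holds, for representations and comodules alike, exactly when the fibrewise rationalisation of $X\to B\pi_1X$ has a section. Otherwise no cocommutative dg Hopf algebra gives a monoidal model compatible with fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

Quillen's rational homotopy theory \cite{Q} replaces a simply-connected space $X$ by a dg Lie algebra $\Lambda_X$ or by a cocommutative dg coalgebra $C_X$. Braunack-Mayer \cite{BM1} carried this over to families of spectra. Write $\Sp_X$ for the $\infty$-category of rational $X$-parametrised spectra. For simply-connected $X$, the main theorem of \cite{BM1} gives symmetric monoidal equivalences
\begin{equation}\label{eq:BM}
Ho(\Sp_X)\simeq Ho(\Lambda_X\text{-Rep})\simeq Ho(C_X\text{-Comod}_{(t)}).
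\end{equation}
The subscript refers to the $t$-equivalences recalled in Section~\ref{sec:koszul}. Much of the force of \eqref{eq:BM} lies in the monoidal structure: the fibrewise smash product becomes an operation that is associative and commutative already on chains.

Several extensions are known. Sullivan models describe the nilpotent, bounded below parametrised spectra of finite type over a nilpotent base of finite type \cite{BM2}. Naef and Stoll \cite{NS} make this equivalence symmetric monoidal at the level of $\infty$-categories and extend it to fibrewise nilpotent spaces over $BG$, still with finiteness conditions; see also \cite{GHT,Mo} for Sullivan theory with a fundamental group. F\'elix, Murillo and Saiz \cite{FMS} allow any base and use complete modules over the completed enveloping algebra of the Lie model of \cite{BFMT}. That Lie model is acyclic for $\mathbb{RP}^2$, as it is for a point, so it cannot account for all of $\Sp_X$. Finally, $\Sp_X$ is always described by modules over an associative cobar construction \cite{RZ,HL}, but the usual tensor products of such modules are associative and commutative only up to homotopy \cite{ACD}.

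In this article we give a strictly symmetric monoidal Lie model for the whole of $\Sp_X$, for every $X$. The model is a \emph{Harish-Chandra pair} (Definition~\ref{def:pair}). When $X$ is a simplicial set with one vertex, the pair consists of the free group $\Gamma$ on the edges and a complete dg Lie algebra $L$ on which $\Gamma$ acts. They are linked by a logarithm $R\to L_0$, where $R=\ker(\Gamma\to\pi_1X)$. A representation is a chain complex with compatible actions of $\Gamma$ and $L$, in which $L_0$ acts nilpotently and $r\in R$ acts as $\exp(\log r)$. Nothing is required of the resulting action of $\pi_1X$ on homology. Let $\D(L,\Gamma)$ be the localisation of the category of representations at the quasi-isomorphisms.

\begin{theorem}\label{thm:main}
To every simplicial set $X$ there is functorially attached a Harish-Chandra pair $(L_X,\Gamma_X)$, together with an equivalence of symmetric monoidal $\infty$-categories
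\[
(\Sp_X,\wedge_X)\simeq(\D(L_X,\Gamma_X),\otimes)
\]
that is natural in $X$. In particular, pullback corresponds to restriction, and the fibre at a vertex $v$ corresponds to the underlying complex $M_v$ of a representation $M$.
\end{theorem}

The Lie algebra $L_v$ of this pair at a vertex $v$ is the expected one.

\begin{theorem}\label{thm:whitehead}
Let $\tX$ be the universal cover of the component of $v$. Then $L_v$ is quasi-isomorphic to Quillen's Lie model of $\tX$. There is a natural $\pi_1(X,v)$-equivariant isomorphism of graded Lie algebras $H_*(L_v)\cong\pi_*(\Omega\tX)\otimes\Q$. If $M$ corresponds to $P\in\Sp_X$, then the actions of $H_*(L_v)$ and $\pi_1(X,v)$ on $H_*(M_v)\cong\pi_*(P_v)$ are the holonomy actions.
\end{theorem}

For 2-reduced $X$ the group $\Gamma_X$ is trivial and every dg module over the Lie algebra is a representation, so we recover the first equivalence of \eqref{eq:BM}.

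One might hope to dispense with $\Gamma$ and the logarithm, and simply let $\pi=\pi_1X$ act on Quillen models of $\tX$. Our next result decides when this is possible. Let $X_\Q\to B\pi$ be the fibrewise rationalisation of $X\to B\pi$, and call $X$ \emph{rationally split} if this map has a section. Call an equivalence \emph{pointed} if it is symmetric monoidal and identifies, as monoidal functors, the homotopy groups of the fibre at the basepoint with the homology of a module. For a comodule we use the homology of its Koszul dual module.

\begin{theorem}\label{thm:split}
For a pointed connected space $X$ with fundamental group $\pi$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is rationally split.
\item There is a pointed equivalence $\Sp_X\simeq\D(\U\g\rtimes\pi)$ for some reduced dg Lie algebra $\g$ with a $\pi$-action.
\item There is a pointed equivalence between $\Sp_X$ and the $t$-local derived category of equivariant $C$-comodules, with the derived cotensor product, for some 2-reduced cocommutative dg coalgebra $C$ with a $\pi$-action.
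\item There is a pointed equivalence $\Sp_X\simeq\D(\Hopf)$ for some $\mathbb Z$-graded cocommutative dg Hopf algebra $\Hopf$.
\end{enumerate}
When they hold, $\g$ and $C$ can be taken to be Quillen models of $\tX$.
\end{theorem}

\begin{corollary}\label{cor:cd}
These conditions hold for all connected spaces with fundamental group $\pi$ if and only if $\pi$ has rational cohomological dimension at most $2$. They fail for the 2-skeleton of the 3-torus.
\end{corollary}

Rivera, Wierstra and Zeinalian \cite{RWZ} observed that the cobar construction of a cocommutative coalgebra cannot model a loop space with a non-trivial finite group of components. Letting the group act removes that difficulty, and Theorem~\ref{thm:split} identifies the obstruction that remains. Thus both halves of \eqref{eq:BM} extend in their original form precisely to the rationally split spaces, and Theorem~\ref{thm:main} repairs the Lie half for all other spaces. We do not construct a corresponding substitute for the comodule half.

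The construction of $L_X$ combines two known ideas: Lie models built inductively on the standard simplices \cite{LS,BFMT}, and completion relative to a quotient of a group \cite{Ha}. The main obstacle to using it is that logarithms only act on unipotent modules, and free modules are not unipotent. We show that the unipotent modules nevertheless present the entire homotopy theory, because they include the minimal modules and are closed under extensions.

\paragraph*{Organisation.}
Section~\ref{sec:rect} rectifies local systems to unipotent modules over the cobar construction. Section~\ref{sec:lie} identifies these modules with representations of a Harish-Chandra pair. Theorems~\ref{thm:main} and~\ref{thm:whitehead} are proven in Section~\ref{sec:main}. Section~\ref{sec:koszul} proves Theorem~\ref{thm:split} and Corollary~\ref{cor:cd}. It ends by determining when $t$-equivalences and quasi-isomorphisms agree, a point left open in \cite[\S5.2]{BM1}.

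\paragraph*{Notation and conventions.}
\begin{itemize}
\item Complexes are rational, homologically graded and unbounded, and they form the dg category $\Ch$. For a dg algebra or dg category $A$, the $\infty$-category $\D(A)$ is the localisation of the category of $A$-modules at the quasi-isomorphisms. We enlarge the universe when necessary.
\item We use the standard identification $\Sp_X=\Fun(X,\D(\Q))$, with $X$ regarded as an $\infty$-groupoid and $\wedge_X$ the pointwise tensor product. For connected $X$, the object $v_!\Q$ corepresents the fibre at $v$. It is a compact generator with endomorphism algebra the chains on $\Omega_vX$. In particular $\Sp_X\simeq\Sp_{X_\Q}$.
\item If a class of maps in a symmetric monoidal category is preserved by tensoring with any object, then the localisation is functorially a symmetric monoidal $\infty$-category \cite[4.1.7.4]{HA}.
\item A dg Lie algebra is reduced if it lies in positive degrees. A 2-reduced coalgebra is $\Q$ in degree $0$ and otherwise lies in degrees $\geq2$. A 2-reduced simplicial set has a single vertex and no non-degenerate edge.
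\item The face of a simplex $\sigma$ with vertices $i_0,\dots,i_k$ is written $\sigma(i_0,\dots,i_k)$.
\end{itemize}

\section{Rectification of local systems}\label{sec:rect}

The goal of this section is to find a small supply of strict modules that represents all local systems and all maps between them. Tensor products play no role yet.

\subsection{The cobar category}

\begin{construction}
For a simplicial set $X$, let $A_X$ be the following dg category. Its objects are the vertices of $X$. As a graded category it is free on morphisms $x_\sigma\colon\sigma(0)\to\sigma(n)$ of degree $n-1$, one for each non-degenerate simplex $\sigma$ of dimension $n\geq1$. For degenerate $\sigma$ put $x_\sigma=\mathrm{id}$ if $n=1$, and $x_\sigma=0$ if $n\geq 2$. The differential is
\begin{equation}\label{eq:d}
dx_\sigma=\sum_{i=1}^{n-1}(-1)^{n-i}\big(x_{d_i\sigma}-x_{\sigma(i,\dots,n)}\,x_{\sigma(0,\dots,i)}\big).
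\end{equation}
An $A_X$-module is a dg functor $A_X\to\Ch$. Let $\Dloc(X)\subset\D(A_X)$ be the full subcategory of modules on which $x_e$ acts by a quasi-isomorphism for every edge $e$.
\end{construction}

We use two standard results.
\begin{enumerate}[label=(\Alph*)]
\item The functor $X\mapsto A_X$ is left adjoint to the dg nerve. It is left Quillen from the Joyal model structure to the model structure on dg categories whose weak equivalences are the quasi-equivalences \cite[1.3.1.6, 1.3.1.20]{HA}.
\item For a small dg category $A$, the $\infty$-category $\D(A)$ is the dg nerve of the derived internal hom from $A$ to $\Ch$, naturally in $A$ \cite[Theorems 4.2 and 6.1]{To}. In particular $A\mapsto\D(A)$ takes homotopy colimits to limits, and isomorphism classes in $\D(A)$ correspond to maps $A\to\Ch$ in the homotopy category of dg categories.
\end{enumerate}

\begin{lemma}\label{lem:descent}
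The restriction functors
\[
\Dloc(X)\longrightarrow\lim_{\Delta^n\to X}\Dloc(\Delta^n)
\qquad\text{and}\qquad
\D(\Q)=\Dloc(\Delta^0)\longrightarrow\Dloc(\Delta^n)
\]
are equivalences.
\end{lemma}

\begin{proof}
The diagram of simplices of $X$ is Reedy cofibrant and its indexing category has fibrant constants \cite[\S15.10]{Hi}. So $X$ is its homotopy colimit in the Joyal model structure, and (A) and (B) give $\D(A_X)\simeq\lim\D(A_{\Delta^n})$. The condition on edges can be checked on simplices, which proves the first claim.

The inclusion of the spine in $\Delta^n$ is a Joyal equivalence, and the cobar category of the spine is the linearisation of the poset $[n]$. Hence $\D(A_{\Delta^n})\simeq\Fun([n],\D(\Q))$, and $\Dloc(\Delta^n)$ consists of the essentially constant diagrams.
\end{proof}

\subsection{Unipotent modules}

Let $\Gamma_X$ be the free groupoid on the non-degenerate edges of $X$. For a vertex $v$ put
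\[
R_v=\ker\big(\Gamma_X(v,v)\to\pi_1(X,v)\big).
\]

\begin{definition}
An $A_X$-module $M$ is \emph{unipotent} if every $x_e$ acts by an isomorphism, so that $\Gamma_X$ acts, and each $M_v$ is annihilated by some power of the augmentation ideal of $\Q[R_v]$. These modules form a full subcategory $\Uni(X)$ of the category of $A_X$-modules.
\end{definition}

This subcategory is preserved by restriction along simplicial maps. It is closed under shifts, kernels and cokernels. It is also closed under extensions: edges act invertibly on an extension by the five lemma, and the exponents of unipotence add.

\begin{proposition}\label{prop:rect}
The inclusion induces an equivalence $\iota\colon\Uni(X)[\mathrm{qis}^{-1}]\to\Dloc(X)$.
\end{proposition}

\begin{proof}
Injections and quasi-isomorphisms make $\Uni(X)$ a category of cofibrant objects, with the usual cylinders. By \cite[7.5.6]{Ci} its localisation has finite colimits, and short exact sequences become cofibre sequences. Suspension is given by the shift, which is invertible. So the localisation is stable and $\iota$ is exact. Since $\iota$ reflects zero objects, it is conservative. It suffices to show that $\iota$ is an equivalence on homotopy categories.

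\emph{Essential surjectivity.} The inclusion in $\Ch$ of the complexes with zero differential is a quasi-equivalence. Moreover $A_X$ is cofibrant and every dg category is fibrant. By (B), every object of $\Dloc(X)$ is therefore isomorphic to a module $M$ whose values have zero differential. Edges act on $M$ by isomorphisms. For a 2-simplex $\sigma$, equation \eqref{eq:d} shows that $x_{\sigma(0,2)}$ and $x_{\sigma(1,2)}x_{\sigma(0,1)}$ act in the same way. Hence every $R_v$ acts trivially and $M$ is unipotent.

\emph{Fullness.} Let $M$ and $N$ be unipotent. The module $P=\bigoplus_vA_X(v,-)\otimes M_v$ is cofibrant, and the action gives a surjection $\epsilon\colon P\to M$. Because $A_X$ is free as a graded category, $\ker\epsilon$ is free as a graded module on the elements
\[
x_\sigma\otimes m-1\otimes x_\sigma m,
\]
where $\sigma$ is non-degenerate of positive dimension and $m$ runs through a basis of $M_{\sigma(0)}$. Filter $\ker\epsilon$ by the dimension of $\sigma$. Since \eqref{eq:d} involves only proper faces, this is a filtration by dg submodules. Its quotients are sums of shifts of the modules $A_X(\sigma(n),-)\otimes M_{\sigma(0)}$. Thus $\ker\epsilon$ is cofibrant.

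Let $J$ be the acyclic complex $\Q\to\Q$ in degrees $0$ and $-1$, with its projection to $\Q$. The kernel $K$ of $P\otimes J\to P\to M$ is an extension of $\ker\epsilon$ by a shift of $P$, so it too is cofibrant. As $P\otimes J$ is acyclic, the connecting map gives
\[
\Hom_{Ho\,\D(A_X)}(K,N)\cong\Hom_{Ho\,\D(A_X)}(M,\Sigma N).
\]
Every class on the left is represented by a module map $K\to N$. Pushing out $0\to K\to P\otimes J\to M\to0$ along this map gives an extension $0\to N\to N'\to M\to0$ whose connecting morphism is the corresponding class on the right. Now $N'$ is unipotent, so this class is in the image of $\iota$. Since $N$ was arbitrary, $\iota$ is full.

\emph{Faithfulness.} Suppose $\iota(f)=0$ for $f\colon M\to N$, and let $g\colon N\to N''$ be the cofibre of $f$. Then $\iota(g)$ has a retraction, which by fullness is $\iota(r)$ for some $r$. By conservativity $rg$ is invertible. Since $rgf=0$, we get $f=0$.
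\end{proof}

\section{Lie representations relative to the fundamental group}\label{sec:lie}

We now show that a suitable completion of $A_X$ is the completed enveloping algebra of a dg Lie algebra, naturally in $X$. This gives $\Uni(X)$ a tensor product.

\subsection{Primitive generators}

\begin{construction}\label{con:E}
Invert the morphisms $x_e$ in $A_X$. The resulting dg category contains $\Gamma_X$. It is graded by the fundamental groupoid of $X$, with $x_\sigma$ in the class of the edge $\sigma(0,n)$. Let $E_v$ be the dg algebra of endomorphisms of $v$ in the trivial class. For $n\geq2$ put
\[
z_\sigma=x_{\sigma(0,n)}^{-1}\,x_\sigma\in E_{\sigma(0)}.
\]
Choose a representative $\gamma\in\Gamma_X$ for each homotopy class of paths ending at $v$. Inserting these representatives into words shows that, as a graded algebra, $E_v$ is the free product of $\Q[R_v]$ with the tensor algebra on the elements $\gamma z_\sigma\gamma^{-1}$. These elements are indexed by the non-degenerate simplices of dimension $\geq2$ of the universal cover $\tX$ at $v$. The group $R_v$ is the fundamental group of the 1-skeleton of $\tX$, so it is free.

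Augment $E_v$ by sending $R_v$ to $1$ and positive degrees to $0$, and let $I_v$ be the augmentation ideal. It is a dg ideal by \eqref{eq:d}. Put $\hE_v=\lim_kE_v/I_v^k$, the limit being formed in each degree, and $\F^k=\ker(\hE_v\to E_v/I_v^k)$. Simplicial maps and conjugation by $\Gamma_X$ induce filtered maps between these dg algebras.
\end{construction}

By the Magnus expansion, $\hE_v$ is the completed tensor algebra on the elements $\gamma z_\sigma\gamma^{-1}$ and $\log r$, where $r$ runs through a free basis of $R_v$. Consequently
\begin{equation}\label{eq:gr}
\F^k/\F^{k+1}\cong(\F^1/\F^2)^{\otimes k}
\end{equation}
as complexes. Modulo $\F^2$, conjugation by $R_v$ is trivial, and so is any product of two elements of positive degree. Equation \eqref{eq:d} therefore identifies $\F^1/\F^2$, up to the signs of the differentials, with the truncated normalised chain complex
\begin{equation}\label{eq:linear}
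\cdots\longrightarrow N_3\tX\longrightarrow N_2\tX\longrightarrow Z_1\tX,
\end{equation}
where the 1-cycles $Z_1\tX=R_v^{\mathrm{ab}}\otimes\Q$ sit in degree $0$.

\begin{lemma}\label{lem:y}
There are elements $y_\sigma\in\hE_{\sigma(0)}$ of degree $n-1$, for all simplices $\sigma$ of dimension $n\geq2$ in all simplicial sets, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_*y_\sigma=y_{f\sigma}$ for every simplicial map $f$, and $y_\sigma=0$ if $\sigma$ is degenerate.
\item $y_\sigma\equiv z_\sigma$ modulo $\F^2$.
\item $dy_\sigma$ lies in the closed Lie subalgebra generated by $\log R_{\sigma(0)}$ and the $\Gamma_X$-conjugates of the $y_\tau$ with $\dim\tau<n$.
\end{enumerate}
\end{lemma}

Before giving the proof we draw a consequence, which is also used in the induction. Suppose that the $y_\sigma$ are defined for all simplices of $X$. Let $W_v$ be the span of the elements $\gamma y_\sigma\gamma^{-1}$ and $\log r$, indexed as above. By (ii) we have $\hE_v=\widehat T(W_v)$. Define
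\[
L_v=\widehat{\Lie}(W_v)\subset\hE_v,
\]
the completed free graded Lie algebra, with the filtration induced by $\F$. The Baker--Campbell--Hausdorff formula shows that $L_v$ contains all of $\log R_v$. Conjugation by $r\in R_v$ is $\exp(\mathrm{ad}\log r)$, so $L_v$ contains every conjugate of a $y_\sigma$ that lies in $\hE_v$. Hence $L_v$ is independent of choices. It is preserved by conjugation and, by (i), by simplicial maps. By (iii) it is a dg Lie algebra.

\begin{proof}[Proof of Lemma~\ref{lem:y}]
We use induction on $n$. It suffices to find an element $y$ for the top simplex of $\Delta^n$ that satisfies (ii) and (iii) and is killed by every codegeneracy $s^j\colon\Delta^n\to\Delta^{n-1}$. We then put $y_\sigma=\sigma_*y$. Write $z$ for the generator belonging to the top simplex, and note that $s^j_*z=0$.

For $n=2$, let $r=x_{02}^{-1}x_{12}x_{01}$, so that $dz=r-1$. The element
\[
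y=z\sum_{k\geq0}\frac{(1-r)^k}{k+1}
\]
has $dy=\log r$ and is as required.

Let $n\geq3$. Write $\hE$ and $\hE^\partial$ for the completed algebras of $\Delta^n$ and $\partial\Delta^n$ at the vertex $0$. Both spaces are simply-connected and they have the same 1-skeleton, so $\hE^\partial\subset\hE$ and $dz\in\hE^\partial$. By induction $\hE^\partial=\widehat T(W)$, and $L^\partial=\widehat{\Lie}(W)$ is a dg Lie subalgebra.

The Poincar\'e--Birkhoff--Witt symmetrisation isomorphism $\Sym(\Lie(W))\cong T(W)$ defines a projection $\theta\colon T(W)\to\Lie(W)$. It preserves word length, is the identity on $W$, and commutes with every derivation that preserves $\Lie(W)$. Each component of $d$ that is homogeneous in word length is such a derivation. Thus $\theta$ extends to a filtered chain map $\hE^\partial\to L^\partial$. So $c=\theta(dz)$ is a cycle of $L^\partial$, congruent to $dz$ modulo $\F^2$.

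For $\Delta^n$ the complex \eqref{eq:linear} is acyclic. By \eqref{eq:gr} and completeness, $\F^2\hE$ is acyclic as well. Choose $w\in\F^2\hE$ with $dw=dz-c$. Then $d(z-w)=c$.

It remains to deal with the codegeneracies. For $1\leq i\leq n$, let $\rho_i$ be the endomorphism of $\hE$ induced by $d^is^{i-1}\colon\Delta^n\to\Delta^n$, a map that fixes the vertex $0$. Put
\[
y=(1-\rho_n)\cdots(1-\rho_1)(z-w).
\]
The cosimplicial identities give
\[
s^{i-1}d^is^{i-1}=s^{i-1},\qquad s^jd^is^{i-1}=d^{i-1}s^{i-2}s^j\quad(j<i-1).
\]
So $1-\rho_i$ takes values in $\ker s^{i-1}_*$ and preserves $\ker s^j_*$ for $j<i-1$. It follows that every codegeneracy kills $y$. Since $\rho_iz=0$, we have $y\equiv z$ modulo $\F^2$. Finally, $d^is^{i-1}$ maps $\partial\Delta^n$ to itself, so $\rho_i$ preserves $L^\partial$ by induction. Hence $dy\in L^\partial$.
\end{proof}

\subsection{Harish-Chandra pairs}

\begin{definition}\label{def:pair}
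A \emph{Harish-Chandra pair} $(L,\Gamma)$ consists of
\begin{itemize}
\item a groupoid $\Gamma$, with subgroups $R_v\subset\Gamma(v,v)$ that are permuted by conjugation;
\item a functor $v\mapsto L_v$ from $\Gamma$ to non-negatively graded dg Lie algebras with complete filtrations $L_v=\F^1\supset\F^2\supset\cdots$; and
\item $\Gamma$-equivariant homomorphisms $\log\colon R_v\to(L_v)_0$, for the Baker--Campbell--Hausdorff product, such that $r\in R_v$ acts on $L_v$ as $\exp(\mathrm{ad}\log r)$.
\end{itemize}
A \emph{representation} is a functor $M$ from $\Gamma$ to chain complexes, with $\Gamma$-equivariant dg actions of $L_v$ on $M_v$, such that for each $v$:
\begin{enumerate}[label=(R\arabic*)]
\item for some $m$, every product of $m$ elements of $(L_v)_0$ acts as zero;
\item for each $k$, the degree $k$ part of $\F^NL_v$ acts as zero when $N$ is large;
\item each $r\in R_v$ acts as $\exp(\log r)$.
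\end{enumerate}
\end{definition}

On $M\otimes M'$ the groupoid acts diagonally and the Lie algebras act by the Leibniz rule. This preserves (R1)--(R3), so representations form a symmetric monoidal category $\Rep(L,\Gamma)$. The tensor product preserves quasi-isomorphisms. Thus $\D(L,\Gamma)=\Rep(L,\Gamma)[\mathrm{qis}^{-1}]$ is a symmetric monoidal $\infty$-category.

Lemma~\ref{lem:y} provides a Harish-Chandra pair $(L_X,\Gamma_X)$ that is functorial in $X$. Restriction of representations along a simplicial map commutes strictly with tensor products.

\begin{proposition}\label{prop:iso}
There is an isomorphism of categories $\Uni(X)\cong\Rep(L_X,\Gamma_X)$ that is natural in $X$ and does not change the complexes $M_v$.
\end{proposition}

\begin{proof}
We use the following count. A word of degree $k$, with at least $(k+1)m$ letters of non-negative degree, contains $m$ consecutive letters of degree $0$.

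Let $M$ be unipotent, with exponent $m$ at $v$. The ideal $I_v^N$ is spanned by words of length at least $N$ in the elements $r-1$ and $\gamma z_\sigma\gamma^{-1}$. So the degree $k$ part of $I_v^{(k+1)m}$ acts as zero on $M_v$. The action of $E_v$ therefore extends to $\hE_v$, and its restriction to $L_v$ satisfies (R1)--(R3).

Conversely, let $M$ be a representation. By (R1) and the same count, the action of $T(W_v)$ on $M_v$ extends to a continuous action of $\widehat T(W_v)=\hE_v$. By (R2) this action restricts to the given one on all of $L_v$. It is compatible with $d$ and with conjugation by $\Gamma_X$, since this can be checked on $W_v$, and both operations send $W_v$ into the Lie algebras. By (R3), the elements of $R_v\subset\hE_v$ act as prescribed by $\Gamma_X$. Letting $x_\sigma$ act as $x_{\sigma(0,n)}z_\sigma$ now defines a unipotent $A_X$-module, whose $E_v$-action is the restriction of the $\hE_v$-action. The two constructions are mutually inverse and natural.
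\end{proof}

\begin{example}
Model $\mathbb{RP}^2$ with one vertex, one non-degenerate edge $a$, and one non-degenerate 2-simplex $\sigma$ with $d_0\sigma=d_2\sigma=a$ and $d_1\sigma$ degenerate. Then $L$ is the completed free Lie algebra on $\log a^2$, $y$ and $aya^{-1}$. A representation is a complex with an automorphism $a$ whose square is unipotent, and an operator $y$ of degree $1$ such that $[d,y]=\log a^2$. On a tensor product these act as $a\otimes a$ and $y\otimes1+1\otimes y$.
\end{example}

\section{Rational parametrised spectra over arbitrary spaces}\label{sec:main}

The monoidal structure needs no further computation, because it is determined by naturality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi(X)=\D(L_X,\Gamma_X)$. This is a contravariant functor from simplicial sets to symmetric monoidal $\infty$-categories, with $\Phi(\Delta^0)=\D(\Q)$. Restriction along the maps $X\leftarrow\Delta^n\to\Delta^0$ gives symmetric monoidal functors
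\begin{equation}\label{eq:zigzag}
\Phi(X)\longrightarrow\lim_{\Delta^n\to X}\Phi(\Delta^n)\longleftarrow\lim_{\Delta^n\to X}\D(\Q),
\end{equation}
natural in $X$. The last diagram is constant, and the classifying space of the category of simplices of $X$ is naturally equivalent to $X$. So the last limit is $\Fun(X,\D(\Q))=\Sp_X$ with its pointwise tensor product.

Limits and equivalences of symmetric monoidal $\infty$-categories are detected on underlying $\infty$-categories. There, Propositions~\ref{prop:rect} and~\ref{prop:iso} give a natural equivalence $\Phi(X)\simeq\Dloc(X)$. Both arrows of \eqref{eq:zigzag} are therefore equivalences by Lemma~\ref{lem:descent}. The statement about fibres is naturality for $v\colon\Delta^0\to X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitehead}]
The functor $P\mapsto\pi_*(P_v)$ is corepresented by $v_!\Q$. Its algebra of stable natural operations is thus $H_*(\Omega_vX;\Q)$, and the coproduct of this Hopf algebra describes the action on tensor products. By the Milnor--Moore theorem the primitives are $\pi_*(\Omega\tX)\otimes\Q$. A class in $H_*(L_v)$ acts naturally on $H_*(M_v)$, and it acts on tensor products by the Leibniz rule. Theorem~\ref{thm:main} therefore gives a map of Lie algebras
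\[
\alpha\colon H_*(L_v)\longrightarrow\pi_*(\Omega\tX)\otimes\Q.
\]
It is natural in $(X,v)$ and, by its definition, compatible with the actions on fibres. Naturality for the maps $X\leftarrow\Delta^1\to\Delta^0$ shows that an edge $e$ acts on homology by the monodromy along $e$. It follows that $\alpha$ is equivariant.

The covering map $\tX\to X$ induces an isomorphism on $L_v$. A weak equivalence of simply-connected simplicial sets induces a quasi-isomorphism on \eqref{eq:linear}. It therefore does so on the graded pieces $\Lie_k(\F^1/\F^2)$ of $L_v$, and on $L_v$ itself by completeness. Since $\tX$ is linked by pointed weak equivalences to a 2-reduced simplicial set, we may assume that $X$ is 2-reduced.

In that case $\Gamma_X$ is trivial and $W_v$ lies in positive degrees. Completion has no effect, $A_X=\U L_v$, and (R1)--(R3) are automatic. So the fibre functor is corepresented by $\U L_v$, and the map $\U H_*(L_v)=H_*(\U L_v)\to H_*(\Omega X;\Q)$ is an isomorphism of Hopf algebras. Taking primitives shows that $\alpha$ is an isomorphism.

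Finally, $\U L_v=A_X$ is Adams' cobar construction, up to conventions on signs and on the order of multiplication. The order is immaterial, as an enveloping algebra is isomorphic to its opposite. Hence $\U L_v$ and $\U\Lambda_X$ are quasi-isomorphic dg algebras \cite[\S6.3]{BM1}. By \cite[Theorem B and the criterion following it]{CPRW}, reduced dg Lie algebras whose enveloping algebras are quasi-isomorphic are themselves quasi-isomorphic. So $L_v\simeq\Lambda_X$.
\end{proof}

\begin{remark}
We do not claim that this last quasi-isomorphism is natural. The naturality statements in Theorems~\ref{thm:main} and~\ref{thm:whitehead} refer to the functor $X\mapsto L_X$.
\end{remark}

\section{Koszul duality and rational sections}\label{sec:koszul}

In this section we determine when the pair $(L_X,\Gamma_X)$ can be replaced by an action of the fundamental group. Modules over a cocommutative dg Hopf algebra always carry the diagonal tensor product.

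\subsection{Equivariant models}

Let $C$ be a 2-reduced cocommutative dg coalgebra. Its cobar construction $\Omega C$ is the enveloping algebra of a reduced dg Lie algebra $\mathcal LC$. The universal twisting chain $t$ gives adjoint functors
\[
t^!N=\Omega C\otimes_tN,\qquad t_*M=C\otimes^tM
\]
between $C$-comodules and $\Omega C$-modules. A map $f$ of comodules is a \emph{$t$-equivalence} if $t^!f$ is a quasi-isomorphism. We recall from \cite[\S5]{BM1} (see also \cite{Po}) that the counit is a quasi-isomorphism, the unit is a $t$-equivalence, and every $t$-equivalence is a quasi-isomorphism. Moreover the coproduct of $C$ induces an isomorphism $t_*(M\otimes M')\cong t_*M\,\square_C\,t_*M'$.

All of this is natural in $C$. So if a group $\pi$ acts on $C$, we get an equivalence between $\D(\Omega C\rtimes\pi)$ and the localisation $\D^t(C,\pi)$ of the $\pi$-equivariant comodules at the $t$-equivalences.

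To derive the cotensor product, consider the full subcategory of equivariant comodules isomorphic to some $t_*M$. It is closed under $\square_C$, and it has the same localisation because the unit $N\to t_*t^!N$ is a natural $t$-equivalence. For $N=t_*M$ the subcomplex of primitives is $M$, and its natural inclusion in $t^!N$ is a section of the counit, hence a quasi-isomorphism. So $t$-equivalences in this subcategory are detected on primitives, and taking primitives turns $\square_C$ into $\otimes$. Thus $\square_C$ descends to the localisation, and
\begin{equation}\label{eq:koszul}
t_*\colon\D(\Omega C\rtimes\pi)\xrightarrow{\;\simeq\;}\D^t(C,\pi)
\end{equation}
is a symmetric monoidal equivalence.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(d)} in Theorem~\ref{thm:split}]
A section presents $X_\Q$ as the homotopy orbits of an action of $\pi$ on a pointed simply-connected space. Make the action strict, take a functorial Kan replacement, and pass to the second Eilenberg subcomplex. This gives a 2-reduced $\pi$-simplicial set $Y$ with $Y_{h\pi}\simeq X_\Q$. Let $\g$ be the Lie algebra $L_Y$, on which $\pi$ acts by functoriality. The naturality in Theorem~\ref{thm:main} gives symmetric monoidal equivalences
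\[
\Sp_X\simeq\Sp_{X_\Q}\simeq(\Sp_Y)^{h\pi}\simeq\D(\U\g)^{h\pi}.
\]
Strictly equivariant modules give a symmetric monoidal functor $\D(\U\g\rtimes\pi)\to\D(\U\g)^{h\pi}$ over $\D(\U\g)$. Both forgetful functors to $\D(\U\g)$ are conservative and preserve colimits. Their left adjoints agree under this functor, since both send $M$ to an object with underlying module $\bigoplus_{g\in\pi}g^*M$. So the functor is an equivalence by the Barr--Beck--Lurie theorem \cite[4.7.3.16]{HA}. This proves (b), and $\g$ is a Quillen model of $\tX$ by Theorem~\ref{thm:whitehead}.

Given (b), let $C$ be the Chevalley--Eilenberg coalgebra of $\g$. The counit $\mathcal LC\to\g$ is an equivariant quasi-isomorphism \cite{Q}. So $\Omega C\rtimes\pi\to\U\g\rtimes\pi$ is a quasi-isomorphism of Hopf algebras, and \eqref{eq:koszul} gives (c). Given (c), take $\Hopf=\Omega C\rtimes\pi$ and use \eqref{eq:koszul} again.
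\end{proof}

\subsection{The obstruction}

The remaining implication rests on two lemmas. The first says that strict cocommutativity makes group-like elements rigid.

\begin{lemma}\label{lem:grouplike}
Let $\Hopf$ be a $\mathbb Z$-graded cocommutative dg Hopf algebra with no homology in negative degrees. Any isomorphism of bialgebras $\Q[\pi]\cong H_0(\Hopf)$ is induced by a map of dg bialgebras $\Q[\pi]\to\Hopf$.
\end{lemma}

\begin{proof}
As a graded coalgebra, $\Hopf$ is the direct sum of its irreducible components $\Hopf_i$. The dual $B_i$ of $\Hopf_i$ is a complete local graded-commutative algebra, with maximal ideal $\mathfrak m_i$. Its residue field $k_i$ is a finite extension of $\Q$ in degree $0$. Idempotents in a commutative dg algebra are cycles, so each $\Hopf_i$ is a subcomplex. It is a dg module over $B_i$, on which $\mathfrak m_i$ acts locally nilpotently.

If $d\mathfrak m_i\not\subset\mathfrak m_i$, then some unit of $B_i$ is a boundary. Hence $1$ is a boundary and $\Hopf_i$ is acyclic.

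Otherwise $B_i\to k_i$ is a map of dg algebras. By Hensel's lemma, a generator of $k_i$ lifts to a root $a\in B_i$ of its minimal polynomial $f$. The equation $f'(a)\,da=0$ shows that $da=0$, so $H_0(B_i)\to k_i$ is surjective. Its kernel contains no non-zero idempotent, because cycles in $\mathfrak m_i$ act locally nilpotently on $H_*(\Hopf_i)$. On the other hand, $H_0(B_i)$ is dual to the subcoalgebra $H_0(\Hopf_i)$ of $\Q[\pi]$, so it is a product of copies of $\Q$. Every element of such a product is a unit times an idempotent. It follows that $H_0(B_i)=k_i=\Q$. Therefore $\Hopf_i$ contains exactly one group-like element, which is a cycle and spans $H_0(\Hopf_i)$.

A group-like cycle has counit $1$, so it cannot lie in an acyclic component. We conclude that the group-like cycles of $\Hopf$ map bijectively to $\pi$. They are closed under multiplication, so the inverse bijection gives the required map.
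\end{proof}

For a space $Z$, let $\bC(Z)$ be the colimit over $Z$ of the constant diagram $\Q$, formed in the $\infty$-category of counital $E_\infty$-coalgebras in $\D(\Q)$. This is the coalgebra of rational chains. Put $G(Z)=\Map(\Q,\bC(Z))$, the mapping space of coalgebras. The next lemma is a version of Quillen's theorem. We include a proof because we need it for $E_\infty$-coalgebras, without basepoints or finiteness conditions.

\begin{lemma}\label{lem:points}
For simply-connected $Z$, the natural map $Z\to G(Z)$ is a rationalisation.
\end{lemma}

\begin{proof}
Since $\bC$ inverts rational equivalences, we may assume that $Z$ is rational, and must show that the map is an equivalence.

Let $M\mapsto M^\circ$ be the symmetric monoidal embedding of $\D(\Q)^{\mathrm{op}}$ in its Ind-completion $\mathcal A$, whose tensor product preserves colimits in each variable \cite[4.8.1.14]{HA}. Then $G(Z)$ is the space of maps of commutative algebras $\bC(Z)^\circ\to\mathbf 1$. Let $T(A)$ be the spectrum of maps $A\to\mathbf 1$ in $\mathcal A$. Thus $T(M^\circ)=M$, and $T$ takes colimits to limits.

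Call a map $A\to A'$ of commutative algebras a \emph{$T$-equivalence} if $T(A'^{\otimes k})\to T(A^{\otimes k})$ is an equivalence for all $k$. Such a map induces an equivalence on spaces of algebra maps to $\mathbf 1$. Indeed, the bar resolution by free algebras expresses this space for $A$ as the totalisation of the spaces $\Omega^\infty T(\Sym^{\circ q}A)$. The $q$-fold iterate $\Sym^{\circ q}A$ is naturally a sum of homotopy orbits of tensor powers of $A$. We apply this observation three times.

First let $Z=K(V,n)=\Omega^\infty\Sigma^nV$, with $V$ a rational vector space and $n\geq 2$. The tautological map $\bC(Z)\to\Sigma^nV$ induces $\Sym((\Sigma^nV)^\circ)\to\bC(Z)^\circ$. Applying $T$ to its $k$-th tensor power gives
\[
\bC(Z)^{\otimes k}\longrightarrow\prod_{j_1,\dots,j_k}\Sym^{j_1}(\Sigma^nV)\otimes\cdots\otimes\Sym^{j_k}(\Sigma^nV).
\]
This is an equivalence, because $H_*(Z;\Q)$ is the cofree conilpotent cocommutative coalgebra on $\Sigma^nV$ and the product is finite in each degree. Hence $G(Z)\simeq\Omega^\infty\Sigma^nV$, by a map that is inverse to $Z\to G(Z)$.

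Next let $Z'\to Z\to K$ be a fibre sequence with $K$ simply-connected. The pushout of algebras $A=\bC(Z)^\circ\otimes_{\bC(K)^\circ}\mathbf 1$ is the realisation of the bar construction $[q]\mapsto\bC(Z\times K^q)^\circ$. So $T(A^{\otimes k})$ is the totalisation of $\bC(Z^k\times(K^k)^\bullet)$. This is $\bC(Z'^k)$, by the Eilenberg--Moore theorem over the simply-connected base $K^k$ \cite{Dw}. Thus $A\to\bC(Z')^\circ$ is a $T$-equivalence, and $G$ preserves the fibre sequence. By induction, the lemma holds for every Postnikov stage $Z_{\leq n}$.

Finally, $\bC(Z^k)\simeq\lim_n\bC(Z_{\leq n}^k)$ by connectivity. So $\mathrm{colim}_n\,\bC(Z_{\leq n})^\circ\to\bC(Z)^\circ$ is a $T$-equivalence, and $G(Z)\simeq\lim_nG(Z_{\leq n})\simeq Z$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}$\Rightarrow$\textup{(a)} in Theorem~\ref{thm:split}]
By the Yoneda lemma, the natural transformations $H_0\to H_j$ of functors on $Ho\,\D(\Hopf)$ form the group $H_j(\Hopf)$. For the fibre functor of $\Sp_X$ they form $H_j(\Omega X;\Q)$. So a pointed equivalence shows that $\Hopf$ has no homology in negative degrees, and gives an isomorphism of algebras $H_0(\Hopf)\cong\Q[\pi]$. This isomorphism respects coproducts, since these describe the actions on tensor products. Lemma~\ref{lem:grouplike} provides a map $\Q[\pi]\to\Hopf$. Restriction along it is a colimit-preserving symmetric monoidal functor
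\[
s\colon\Sp_X\simeq\D(\Hopf)\longrightarrow\D(\Q[\pi]).
\]

Let $p\colon X\to B\pi$ be the canonical map and put $u=sp^*\colon\Sp_{B\pi}\to\D(\Q[\pi])$. By construction, the homology of $uP$ is naturally the homotopy of the fibre of $P$, and this identification is $\pi$-equivariant in degree $0$. So $u$ sends the standard compact generator to a free module of rank one, and is an isomorphism on its endomorphisms, which are concentrated in degree $0$. As $u$ preserves colimits, it is an equivalence. Hence $r=u^{-1}s$ is a symmetric monoidal functor with $rp^*\simeq\mathrm{id}$.

Coalgebras in $\Sp_X$ are functors from $X$ to coalgebras in $\D(\Q)$. Left Kan extension of the unit along $p$ gives a coalgebra $p_!\mathbf 1$ in $\Sp_{B\pi}$, whose value at $b$ is the coalgebra $\bC(X_b)$ of the homotopy fibre. It comes with a map of coalgebras $\mathbf 1\to p^*p_!\mathbf 1$. Applying $r$ gives a map of coalgebras $\mathbf 1\to p_!\mathbf 1$ over $B\pi$, that is, a section of the family of spaces $b\mapsto G(X_b)$. By Lemma~\ref{lem:points}, this family is $X_\Q\to B\pi$.
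\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cd}]
The obstructions to a section of $X_\Q\to B\pi$ lie in the groups $H^{n+1}(\pi;\pi_nX\otimes\Q)$ with $n\geq2$. These vanish if $\mathrm{cd}_\Q\pi\leq2$.

Conversely, let $X$ be a rationally split 2-dimensional complex with fundamental group $\pi$. For every $\Q[\pi]$-module $V$, a section embeds $H^3(\pi;V)$ in $H^3(X_\Q;V)=H^3(X;V)=0$. So $\mathrm{cd}_\Q\pi\leq2$. Every group is the fundamental group of a 2-dimensional complex, and $\mathrm{cd}_\Q\mathbb Z^3=3$.
\end{proof}

\subsection{The role of $t$-equivalences}

It is expected in \cite[\S5.2]{BM1} that a quasi-isomorphism of comodules need not be a $t$-equivalence. This is an instance of the difference between derived and coderived categories studied in \cite{Po}. For Quillen models there is a simple criterion.

\begin{proposition}
Let $X$ be simply-connected. Every quasi-isomorphism of $C_X$-comodules is a $t$-equivalence if and only if $\pi_*(X)\otimes\Q$ is finite-dimensional and concentrated in even degrees.
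\end{proposition}

\begin{proof}
Put $A=\Omega C_X$, so that $H_*(A)=\U(\pi_*(\Omega X)\otimes\Q)$. By the Poincar\'e--Birkhoff--Witt theorem, the stated condition says that $H_*(A)$ is finite-dimensional. Every comodule is $t$-equivalent to some $t_*M$, and the complex $t_*M$ computes $\Q\otimes^{\mathbf L}_AM$. Passing to cones, the two classes of maps agree exactly when $\Q\otimes^{\mathbf L}_AM\simeq0$ implies $M\simeq0$.

If $H_*(A)$ is finite-dimensional, the Postnikov filtration builds the right module $A$ from finitely many shifts of $\Q$. So the implication holds.

Otherwise there are classes $a_1,a_2,\dots\in H_*(A)$ of positive degree with $a_1\cdots a_n\neq0$ for all $n$. To find them, repeat one non-zero class of even degree in $\pi_*(\Omega X)\otimes\Q$ or, if there is none, take linearly independent classes of odd degree. Let $M$ be the telescope of the successive right multiplications by the $a_i$ on shifts of $A$. The class of $1$ is non-zero in $H_*(M)$. Each map in the telescope becomes zero after applying $\Q\otimes^{\mathbf L}_A-$, so $\Q\otimes^{\mathbf L}_AM\simeq0$.
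\end{proof}

\end{document}
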